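\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{{\bf 1}}
\newcommand{\pa}{{\bf PA}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Long range dependence and percolation\\ of heavy tailed random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulik and Spodarev measure the memory of a random field by the covariances of its level indicators. We show that, for positively associated fields on $\Z^d$, these covariances also control the percolation of excursion sets. If they are $O(|t|^{-a})$, then low excursion sets percolate when $a>2$, and high excursion sets do not when $a>2d-2$. Both statements fail at the critical exponent. In the plane, the two thresholds coincide with the boundary between short and long memory. No moments, mixing or Markov property are assumed. The results apply to max--stable and symmetric stable fields.

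AMS Subj. Class.: Primary 60G60; Secondary 60K35, 60G10, 60G52.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,\,t\in\Z^d\}$, $d\ge2$, be a real--valued stationary random field with excursion sets $A_u=\{t:X_t>u\}$. Put
$$
\cov_X(t,u,v)=\cov\big(\ind(X_0>u),\ind(X_t>v)\big).
$$
Following Kulik and Spodarev \cite{KS}, $X$ is called short range dependent (s.r.d.) if
\begin{equation}\label{eq:srd}
\sum_{t\ne0}\int_{\R^2}|\cov_X(t,u,v)|\,\mu(du)\,\mu(dv)<\infty
\end{equation}
for every finite measure $\mu$, and long range dependent otherwise. This makes sense for arbitrarily heavy tails. In \cite{KS} the definition is supported by limit theorems for the volume of $A_u$ in growing windows.

Long memory is often understood as a phase transition in the global behaviour of a field \cite{Sam}. For excursion sets, the basic global question is whether they contain an infinite cluster. Molchanov and Stepanov \cite{MS12} asked when the critical level
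$$
u_c=\sup\{u: A_u \text{ has an infinite cluster with positive probability}\}
$$
is finite. They also showed that ergodicity and finite moments are not enough \cite{MS3}.

The known answers use much more than two--point information. They require a finite range of dependence \cite{LSS,KSS}, a decoupling inequality for all monotone events \cite{Tei16,AP}, or the structure of a particular model, such as shot noise \cite{BM,LRM}, random interlacements \cite{Szn,SS} or the voter model \cite{RV}. For Gaussian fields, whose covariance determines the law, conditions on the covariance are available \cite{MS12,Garet}, and even polylogarithmic decay suffices \cite{Mui}. We are not aware of an optimal condition of this kind for the class of all positively associated fields.

Our aim is to find one in terms of the quantity in \eqref{eq:srd}. Theorem \ref{thm:main} shows that low excursion sets percolate if \eqref{eq:srd} holds with the weight $|t|^{2-d}$, and that high ones do not if it holds with the weight $|t|^{d-2}$. In both cases we need an extra logarithmic factor. The theorem follows from a criterion for non--stationary fields, given in Section \ref{sec:check}, which also yields linear growth of passage times and a bound for crossing probabilities. Sections \ref{sec:stable} and \ref{sec:sets} contain applications.

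In Section \ref{sec:opt} we prove that neither weight can be divided by any function tending to infinity, and that the crossing bound has the right order. This settles the problem for power--law decay (Corollary \ref{cor:power}). Whether the logarithms can be removed remains open.

The longer proofs are collected in the Appendix.

\section{Preliminaries}

We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, and $x_+=\max\{x,0\}$. Diameters refer to $|\cdot|$. Sites $x,y\in\Z^d$ are neighbours if $\|x-y\|=1$, and $*$--neighbours if $|x-y|=1$. Clusters and $*$--clusters are the connected components for these two relations. The letter $C$ denotes constants which may change from line to line.

A field is \emph{positively associated} (\pa) if $\cov(f(X_I),g(X_J))\ge0$ for all disjoint finite $I,J\subset\Z^d$ and all bounded nondecreasing Borel functions $f,g$. It is \emph{associated} if this holds for all finite $I,J$. Applying one monotone function to every coordinate preserves both properties.

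Let $c:\Z^d\setminus\{0\}\to\R_+$. For a $[0,1]$--valued field $\xi$, introduce the condition
\begin{enumerate}
\item[$(D_c)$] For all disjoint finite $I,J$ and all nondecreasing $f,g$ which are $1$--Lipschitz in each coordinate,
$$
\cov\big(f(\xi_I),g(\xi_J)\big)\le\sum_{x\in I}\sum_{y\in J}c(x-y).
$$
\end{enumerate}
The next lemma is Newman's inequality \cite{New}, see also \cite{BS}.

\begin{lemma}\label{lem:newman}
A stationary $[0,1]$--valued field $\xi\in\pa$ satisfies $(D_c)$ with $c(t)=\cov(\xi_0,\xi_t)$.
\end{lemma}
\begin{proof}
Put $S_I=\sum_{x\in I}\xi_x$. The functions $S_I-f$ and $S_J-g$ are nondecreasing. Hence $\cov(f,g)\le\cov(S_I,g)\le\cov(S_I,S_J)$.
\end{proof}

We use two facts about square integrable functionals $F,G$ of a Poisson process with intensity measure $\nu$.
\begin{enumerate}
\item[(P1)] If $F$ and $G$ are nondecreasing, then $\cov(F,G)\ge0$ \cite[Theorem 20.4]{LP}.
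\item[(P2)] If adding a point $z$ changes $F$ and $G$ by at most $b_1(z)$ and $b_2(z)$, where $b_1,b_2\in L^2(\nu)$, then $|\cov(F,G)|\le\int b_1b_2\,d\nu$. This follows from the covariance identity \cite[Theorem 20.2]{LP}.
\end{enumerate}

\section{Short range dependence and percolation}

\begin{definition}\label{def:w}
Let $w:\Z^d\setminus\{0\}\to(0,\infty)$. A stationary field $X$ is $w$--s.r.d. if for every finite measure $\mu$ on $\R$
$$
\sum_{t\ne0}w(t)\int_{\R^2}|\cov_X(t,u,v)|\,\mu(du)\,\mu(dv)<\infty .
$$
\end{definition}

The choice $w\equiv1$ gives \eqref{eq:srd}. We need the two weights
$$
w^+_\beta(t)=|t|^{d-2}\log^\beta(2+|t|),\qquad w^-_\beta(t)=|t|^{2-d}\log^\beta(2+|t|).
$$

\begin{theorem}\label{thm:main}
Let $X\in\pa$ be a stationary field on $\Z^d$, $d\ge2$.
\begin{enumerate}
\item[{\rm(i)}] If $X$ is $w^+_\beta$--s.r.d. for some $\beta>d-1$, then there is $\delta>0$ such that $A_u$ a.s. has no infinite cluster whenever $P(X_0>u)\le\delta$. In particular, $u_c<+\infty$.
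\item[{\rm(ii)}] If $X$ is $w^-_\beta$--s.r.d. for some $\beta>1$, then there is $\delta>0$ such that $A_u$ a.s. has an infinite cluster whenever $P(X_0\le u)\le\delta$. In particular, $u_c>-\infty$.
\end{enumerate}
\end{theorem}

For $d=2$ the two hypotheses agree, and they differ from \eqref{eq:srd} only by the factor $\log^{1+\varepsilon}$. For $d\ge3$ the weight $w^-_\beta$ is bounded. Hence part (ii) covers every s.r.d. field in \pa, as well as many fields with long memory.

\subsection{Motivation}

The following heuristic explains the weights. Suppose that $c(t)\approx|t|^{-a}$, and take two boxes of side $R$ at distance $R$. Condition $(D_c)$ bounds the covariance of two functionals of these boxes by $R^{2d-a}$. For indicators of crossing events, this bound is useful only if $a>2d$.

Consider instead the number of sites that must be added to a sparse set to create a crossing. This functional is also $1$--Lipschitz, and it should be of order $R$. After division by $R$, the covariance bound becomes $R^{2d-2-a}$. To block all crossings one should need about $R^{d-1}$ sites, which gives $R^{2-a}$. Summing over dyadic $R$ leads to the series $\sum|t|^{d-2}c(t)$ and $\sum|t|^{2-d}c(t)$.

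The difficulty is to keep the first functional of order $R$ through infinitely many scales, using pair covariances alone. We do this with a recursion over blocks, see \eqref{eq:G} below. Decoupling through covariances of Lipschitz functionals appears for Gaussian fields in \cite{Mui}. Our recursion is a truncated, scale--dependent variant of the one in \cite{DR}. Counting the blocks met by a path on every scale is familiar from greedy lattice animals \cite{CGGK}.

\subsection{Checking the phase transition}\label{sec:check}

For a $[0,1]$--valued field $\xi$ and a finite set $\gamma\subset\Z^d$, define the passage time
$$
\tau(\gamma)=\sum_{x\in\gamma}(1-\xi_x).
$$
For $R\in\N$, let $\mathcal B_R$ be the event that some $*$--connected set $\gamma\subset[-2R,2R]^d$ has $\diam\gamma\ge R$ and $\tau(\gamma)<R/2$.

\begin{theorem}\label{thm:crit}
Let $\xi$ be a $[0,1]$--valued field on $\Z^d$, not necessarily stationary, which satisfies $(D_c)$. In each case below there is $\delta>0$, depending only on $d$, $M$ and $\beta$ or $a$, such that the conclusion holds whenever $\sup_x\E\xi_x\le\delta$.
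\begin{enumerate}
\item[{\rm(i)}] If $\beta>d-1$ and $\sum_t w^+_\beta(t)c(t)\le M$, then $\sum_{j\ge0}P(\mathcal B_{2^j})<\infty$. Consequently, a.s. the set $\{\xi=1\}$ has no infinite $*$--cluster, and for all large $n$ every $*$--path $\gamma$ from $0$ to $\{|x|=n\}$ has $\tau(\gamma)\ge n/8$.
\item[{\rm(ii)}] If $\beta>1$ and $\sum_t w^-_\beta(t)c(t)\le M$, then $\{\xi<1\}$ a.s. has an infinite cluster.
\item[{\rm(iii)}] If $a>2d-2$ and $c(t)\le M|t|^{-a}$, then $P(\mathcal B_R)\le CR^{2d-2-a}$ for all $R\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is $w$--s.r.d., then
$$
M:=\sup_u\sum_{t\ne0}w(t)\cov_X(t,u,u)<\infty .
$$
Otherwise there are levels $u_n$ at which the sum exceeds $8^n$, and the measure $\mu=\sum_n2^{-n}\delta_{\{u_n\}}$ violates Definition \ref{def:w}.

By Lemma \ref{lem:newman}, both $\ind(X_x>u)$ and $\ind(X_x\le u)$ satisfy $(D_c)$ with $c(t)=\cov_X(t,u,u)$. Apply Theorem \ref{thm:crit}(i) to the first field and Theorem \ref{thm:crit}(ii) to the second. In both cases $\delta$ does not depend on $u$.
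\end{proof}

The same weights work for the classical covariance.

\begin{corollary}\label{cor:var}
Let $X\in\pa$ be stationary with $\E X_0^2<\infty$, and put $c(t)=\cov(X_0,X_t)$. If $\sum w^+_\beta c<\infty$ for some $\beta>d-1$, then $u_c<+\infty$. If $\sum w^-_\beta c<\infty$ for some $\beta>1$, then $u_c>-\infty$.
\end{corollary}
\begin{proof}
Consider the fields
\begin{equation}\label{eq:ramp}
\xi^+_x=\min\{1,(X_x-u+1)_+\},\qquad \xi^-_x=\min\{1,(u+1-X_x)_+\}.
\end{equation}
We have $A_u\subset\{\xi^+=1\}$ and $A_u=\{\xi^-<1\}$, and $\E\xi_0^\pm\to0$ as $u\to\pm\infty$. By Hoeffding's formula, $\cov(\xi_0^\pm,\xi_t^\pm)$ is the integral of $\cov_X(t,\cdot,\cdot)\ge0$ over a unit square, so it is at most $c(t)$. Now use Lemma \ref{lem:newman} and Theorem \ref{thm:crit}.
\end{proof}

\subsection{Max--stable and stable random fields}\label{sec:stable}

\begin{example}{\rm
Let $X$ be stationary max--stable with unit Fr\'echet marginals. Its extremal coefficient $\theta(t)\in[1,2]$ is defined by $P(X_0\le u,X_t\le u)=e^{-\theta(t)/u}$, $u>0$. The field is associated \cite[Proposition 5.29]{Res}, and
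$$
\cov_X(t,u,u)=e^{-\theta(t)/u}-e^{-2/u}\le(2-\theta(t))\,u^{-1}e^{-1/u}\le2-\theta(t).
$$
Suppose that $2-\theta(t)=O(|t|^{-a})$. By Theorem \ref{thm:crit}, $u_c>0$ if $a>2$, and $u_c<\infty$ if $a>2d-2$.}
\end{example}

For stable fields, association is not needed. Let $X_t=\int_Ef_t\,d\Lambda$ be stationary, where $\Lambda$ is a symmetric $\alpha$--stable random measure with control measure $m$ and $0<\alpha<2$, cf. \cite{ST}. The kernels $f_t$ may change sign. Put
$$
\rho(t)=\sup_{x\in\Z^d}\int_E|f_xf_{x+t}|^{\alpha/2}\,dm .
$$

\begin{corollary}\label{cor:stable}
If $\sum w^+_\beta\rho<\infty$ for some $\beta>d-1$, then $u_c<+\infty$. If $\sum w^-_\beta\rho<\infty$ for some $\beta>1$, then $u_c>-\infty$.
\end{corollary}

\subsection{Random sets of small density}\label{sec:sets}

Theorem \ref{thm:crit} can be read as a Peierls bound which needs only the two--point function.

\begin{example}{\rm
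Random interlacements of intensity at most $1$ are associated, with covariances at most $C|t|^{2-d}$ \cite{Szn,Tei09}. The same holds for the extremal stationary measures of the voter model \cite{Lig,RV}. The series $\sum w^-_\beta(t)|t|^{2-d}$ converges exactly when $d\ge5$.

In these dimensions, Theorem \ref{thm:crit}(ii) shows that the vacant set of interlacements percolates at small intensity, and that a sufficiently frequent opinion percolates in the voter model. Both facts are known from arguments specific to the model \cite{Szn,SS,RV}. For interlacements the conclusion holds in all dimensions $d\ge3$ \cite{SS}, so our condition need not be necessary for an individual field.}
\end{example}

\section{Optimality of the weights}\label{sec:opt}

Over the whole class \pa, the powers of $|t|$ cannot be improved.

\begin{theorem}\label{thm:opt}
Let $d\ge2$, and let $\psi:\N\to(0,\infty)$ tend to infinity. Each of the following sets of properties is realised by a stationary associated field $X$.
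\begin{enumerate}
\item[{\rm(i)}] $\sup_{u,v}\cov_X(t,u,v)=O(|t|^{2-2d})$, $X$ is $w$--s.r.d. for $w(t)=|t|^{d-2}/\psi(|t|)$, and a.s. every $A_u$ has an infinite cluster.
\item[{\rm(ii)}] $\sup_{u,v}\cov_X(t,u,v)=O(|t|^{-2})$, $X$ is $w$--s.r.d. for $w(t)=|t|^{2-d}/\psi(|t|)$, and a.s. no $A_u$ has an infinite cluster.
\item[{\rm(iii)}] For a given $a>2d-2$, $\sup_{u,v}\cov_X(t,u,v)=O(|t|^{-a})$, and for every $u$ the field $\xi_x=\ind(X_x>u)$ satisfies
$$
\liminf_{R\to\infty}R^{a-2d+2}P(\mathcal B_R)>0 .
$$
\end{enumerate}
\end{theorem}

These fields are unbounded. A suitable strictly increasing transformation therefore gives examples with infinite variance. Theorems \ref{thm:main} and \ref{thm:opt} together yield the complete answer for power laws, displayed in Table \ref{tab}.

\begin{corollary}\label{cor:power}
Let $\mathcal X_a$ be the class of stationary fields $X\in\pa$ on $\Z^d$ with $\sup_{u,v}\cov_X(t,u,v)=O(|t|^{-a})$.
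\begin{enumerate}
\item[{\rm(i)}] All $X\in\mathcal X_a$ have $u_c>-\infty$ if and only if $a>2$.
\item[{\rm(ii)}] All $X\in\mathcal X_a$ have $u_c<+\infty$ if and only if $a>2d-2$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Decay exponent & $u_c>-\infty$ & $u_c<+\infty$\\ \hline
$a>2d-2$ & always & always\\ \hline
$2<a\le2d-2$ & always & may fail\\ \hline
$a\le2$ & may fail & may fail\\ \hline
\end{tabular}
\caption{The critical level in the class $\mathcal X_a$. The decay bound guarantees short memory when $a>d$.}\label{tab}
\end{table}

\begin{remark}
For $d\ge3$ we have $2d-2>d$. The field in Theorem \ref{thm:opt}(i) is then s.r.d. in the sense of \eqref{eq:srd}, although it percolates at every level. The plane is the only case in which the memory threshold $a=d$ equals the percolation thresholds.
\end{remark}

\section{Summary and outlook}

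For positively associated fields, the indicator covariances of \cite{KS} give optimal power--law conditions for a percolation transition. The critical weights are $|t|^{d-2}$ at high levels and $|t|^{2-d}$ at low levels.

We do not know whether Theorem \ref{thm:main} holds with $\beta=0$. In the plane, this asks whether \eqref{eq:srd} alone implies $|u_c|<\infty$ for fields in \pa. By Theorem \ref{thm:opt}, no radial weight tending to zero can replace $w\equiv1$ there.

\section{Appendix: Proofs}

We prepare the proof of Theorem \ref{thm:crit} with a deterministic and a probabilistic lemma.

Fix an integer $L\ge3$ and put $r_k=L^k$. A \emph{block of level $k$} is a set $r_kz+\{0,\dots,r_k-1\}^d$ with $z\in\Z^d$. A block of level $k+1$ is the disjoint union of $L^d$ blocks of level $k$, called its children. Given numbers $\lambda_0,\lambda_1,\ldots\ge0$, set $G(\{x\})=\xi_x$ and, for $B$ of level $k+1$,
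\begin{equation}\label{eq:G}
G(B)=\min\Big\{r_{k+1},\ \sum_{B'\text{ child of }B}\big(G(B')-\lambda_kr_k\big)_+\Big\}.
\end{equation}
By induction, $G(B)$ is a nondecreasing function of $\xi_B$ which is $1$--Lipschitz in each coordinate. If $B$ has level $k$, then $0\le G(B)\le r_k$.

\begin{lemma}\label{lem:det}
Let $n\ge0$ and $\varepsilon\ge0$ satisfy $\varepsilon+\sum_{k<n}\lambda_k\le2^{-d-2}$. Let $\gamma$ be a finite $*$--connected set with $\diam\gamma\ge r_n$. If $G(B)\le\varepsilon r_n$ for every block $B$ of level $n$ which meets $\gamma$, then $\tau(\gamma)\ge\frac12\diam\gamma$.
\end{lemma}

\begin{proof}
Call a block of level $k\in\{1,\dots,n-1\}$ \emph{full} if $G(B)=r_k$. For $x\in\gamma$, let $Q(x)$ be the largest full block containing $x$, and let $Q(x)=\{x\}$ if there is none. Any two of these blocks are equal or disjoint.

Choose $x,y\in\gamma$ with $|x-y|=\diam\gamma$. Since $\gamma$ is $*$--connected, there are distinct blocks $Q_1\ni x,\,Q_2,\dots,Q_s\ni y$ from this family such that consecutive ones contain a pair of $*$--neighbours. Let $\ell$ be the sum of their side lengths.

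Any two sites of a block of side $r$ are joined inside it by a $*$--path with at most $r$ sites. Hence some $*$--path from $x$ to $y$ with at most $\ell$ sites meets every $Q_i$. In particular, $\ell>\diam\gamma\ge r_n$.

For $0\le k\le n$, let $\mathcal T_k$ be the family of blocks of level $k$ which contain some $Q_i$. Each of them meets the path. Any $r_k$ consecutive sites of the path meet at most $2^d$ blocks of level $k$. Therefore
\begin{equation}\label{eq:count}
r_k\,\#\mathcal T_k\le2^dr_k\lceil\ell/r_k\rceil\le2^{d+1}\ell .
\end{equation}

Each $Q_i$ is either full or a single site of $\gamma$, so
\begin{equation}\label{eq:leaves}
\sum_{i=1}^sG(Q_i)\ge\ell-\tau(\gamma).
\end{equation}

Suppose that $B\in\mathcal T_k$ is not one of the $Q_i$. Then $k\ge1$ and $G(B)<r_k$. For $k<n$ this follows from the maximality of the $Q_i$, and for $k=n$ from the hypothesis. Thus the minimum in \eqref{eq:G} is attained by the sum, and
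$$
G(B)\ge\sum_{B'\in\mathcal T_{k-1},\,B'\subset B}\big(G(B')-\lambda_{k-1}r_{k-1}\big).
$$
Every member of $\mathcal T_{k-1}$ is a child of exactly one such $B$, because the $Q_i$ are disjoint. Summing over $B$ and then over $k$, we obtain
$$
\sum_{B\in\mathcal T_n}G(B)\ge\sum_{i=1}^sG(Q_i)-\sum_{k<n}\lambda_kr_k\,\#\mathcal T_k .
$$
The left side is at most $\varepsilon r_n\#\mathcal T_n$. Now \eqref{eq:count} and \eqref{eq:leaves} give
$$
\tau(\gamma)\ge\ell-2^{d+1}\ell\Big(\varepsilon+\sum_{k<n}\lambda_k\Big)\ge\ell/2 .\qedhere
$$
\end{proof}

Next we choose the $\lambda_k$. Fix $p>d$ and $K\ge1$. For a block $B$ of level $k$, put
$$
Z(B)=\big(G(B)/r_k-\lambda_k\big)_+\in[0,1],\qquad z_k=\sup_{B\text{ of level }k}\E Z(B)^p .
$$
The number $z_k$ involves only $\lambda_0,\dots,\lambda_k$. We may therefore define, recursively,
\begin{equation}\label{eq:lambda}
\lambda_0=0,\qquad \lambda_{k+1}=L^{d-1}Kz_k^{1/p}.
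\end{equation}
Finally, let
$$
\eta_k=r_k^{d-2}\sum_{r_k<|t|<r_{k+1}}c(t).
$$

\begin{lemma}\label{lem:prob}
Let $p>d$ and $0\le b<p-d$. There are $L$, $K$ and $C_1$, depending only on $d$, $p$ and $b$, such that under $(D_c)$, for all $k\ge0$,
\begin{equation}\label{eq:rec}
z_{k+1}\le L^{(d-1)p}z_k\qquad\text{and}\qquad z_{k+1}\le\tfrac12L^{-b}z_k+C_1\eta_k .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ have level $k+1$ and children $B_i$, and write $Z_i=Z(B_i)$. By \eqref{eq:G},
$$
G(B)/r_{k+1}\le L^{-1}\sum_iZ_i .
$$
Minkowski's inequality gives the first bound in \eqref{eq:rec}. It also gives the second when $z_k=0$, so assume $z_k>0$.

Put $W_i=(Z_i-Kz_k^{1/p})_+$. By the choice \eqref{eq:lambda},
$$
Z(B)\le L^{-1}\sum_iW_i .
$$
We have $\E W_i^p\le z_k$. Since $W_i$ vanishes unless $Z_i>Kz_k^{1/p}$, we also have
\begin{equation}\label{eq:half}
\E W_i^{p/2}\le\frac{\E Z_i^p}{(Kz_k^{1/p})^{p/2}}\le K^{-p/2}z_k^{1/2}.
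\end{equation}

Split the children into $2^d$ classes according to the parities of the coordinates of their indices. If $B_i\ne B_j$ belong to the same class, then $r_k<|x-y|<r_{k+1}$ for all $x\in B_i$ and $y\in B_j$. As $p>2$, the variable $W_i^{p/2}$ is a nondecreasing function of $\xi_{B_i}$ with Lipschitz constant $p/(2r_k)$ in each coordinate. Hence $(D_c)$ and \eqref{eq:half} yield
\begin{equation}\label{eq:pair}
\E(W_iW_j)^{p/2}\le K^{-p}z_k+p^2\eta_k .
\end{equation}

Within one class, let $W'\ge W''$ be the two largest of the $W_i$, with $W''=0$ if the class has a single member. The sum over the class is at most $W'+L^dW''$, and $(W'')^p\le(W'W'')^{p/2}$. Therefore, with all sums restricted to this class,
$$
\Big(\sum_iW_i\Big)^p\le2^p\Big(\sum_iW_i^p+L^{dp}\sum_{i\ne j}(W_iW_j)^{p/2}\Big).
$$
Combine the $2^d$ classes by convexity and use \eqref{eq:pair}. This gives
$$
z_{k+1}\le2^{(d+1)p}\Big(L^{d-p}z_k+L^{dp+2d-p}\big(K^{-p}z_k+p^2\eta_k\big)\Big).
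$$
First choose $L$ so large that $2^{(d+1)p}L^{d-p}\le L^{-b}/4$. Then choose $K$ so large that $2^{(d+1)p}L^{dp+2d-p}K^{-p}\le L^{-b}/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Part (i).} Choose $p\in(d,\beta+1)$, and apply Lemma \ref{lem:prob} with $b=0$. If $|t|>r_k$, then $\log(2+|t|)\ge(k+1)/2$. Hence $\sum_k(k+1)^\beta\eta_k\le2^\beta M$. By H\"older's inequality,
\begin{equation}\label{eq:tail}
\sum_{k\ge k_0}\eta_k^{1/p}\le(2^\beta M)^{1/p}\Big(\sum_{k\ge k_0}(k+1)^{-\beta/(p-1)}\Big)^{1-1/p}.
\end{equation}
The right side tends to $0$ as $k_0\to\infty$, since $\beta>p-1$.

Put $y_k=z_k^{1/p}$, and note that $z_0\le\delta$. By \eqref{eq:rec},
$$
y_k\le L^{(d-1)k}\delta^{1/p},\qquad y_{k+1}\le2^{-1/p}y_k+(C_1\eta_k)^{1/p}.
$$
Using the first bound for $k\le k_0$ and the second afterwards, we get
$$
\sum_{k\ge0}\lambda_k=L^{d-1}K\sum_{k\ge0}y_k\le C\Big(L^{(d-1)k_0}\delta^{1/p}+\sum_{k\ge k_0}\eta_k^{1/p}\Big),
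$$
where $C$ depends only on $d$ and $p$. Choose first $k_0$ and then $\delta$ so that $\sum_k\lambda_k\le2^{-d-3}$. By \eqref{eq:tail}, this choice depends only on $d$, $\beta$ and $M$. It also ensures that $\sum_kz_k<\infty$.

Let $r_n\le R<r_{n+1}$. The box $[-2R,2R]^d$ meets at most $(4L+2)^d$ blocks of level $n$. Suppose that all of them satisfy $Z(B)\le2^{-d-3}$. Then Lemma \ref{lem:det} applies with $\varepsilon=\lambda_n+2^{-d-3}$, so $\mathcal B_R$ does not occur. By Markov's inequality,
\begin{equation}\label{eq:BR}
P(\mathcal B_R)\le(4L+2)^d\,2^{(d+3)p}z_n .
\end{equation}
Each $n$ corresponds to a bounded number of dyadic values of $R$. Thus $\sum_jP(\mathcal B_{2^j})<\infty$, and a.s. only finitely many of the events $\mathcal B_{2^j}$ occur.

An infinite $*$--cluster of $\{\xi=1\}$ would force $\mathcal B_R$ for all large $R$, so there is none. Next consider a $*$--path from $0$ to $\{|x|=n\}$, and take $R=2^j$ with $2R\le n<4R$. For large $n$, the part of the path up to its first visit to $\{|x|=2R\}$ has passage time at least $R/2>n/8$.

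\smallskip
\emph{Part (iii).} Apply Lemma \ref{lem:prob} with $b=a-2d+2$ and $p=d+b+1$. Now $\eta_k\le CML^{-bk}$, and this bound replaces \eqref{eq:tail}. So $\delta$ can be chosen as above, and \eqref{eq:BR} holds. The second inequality in \eqref{eq:rec} shows that $L^{bk}z_k$ is bounded. Hence $P(\mathcal B_R)\le CR^{-b}$.

\smallskip
\emph{Part (ii) for $d=2$.} Here $w^-_\beta=w^+_\beta$, so part (i) applies. Suppose that $\{\xi<1\}$ has no infinite cluster. For $N\in\N$, take the union of $[-N,N]^2$ and all clusters of $\{\xi<1\}$ which meet it or are adjacent to it. This set is finite and connected.

Its external boundary consists of the sites outside it which are adjacent to it and can be joined to infinity in its complement. The external boundary of a finite connected subset of $\Z^d$ is $*$--connected \cite{Tim}. In our case it lies in $\{\xi=1\}$ and meets all four half--axes outside $[-N,N]^2$. So it has diameter $D>N$ and is contained in $[-D,D]^2$.

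It follows that $\mathcal B_{2^j}$ occurs for the $j$ with $2^j\le D<2^{j+1}$. Since $N$ is arbitrary, infinitely many of these events occur. By part (i), this has probability zero.

\smallskip
\emph{Part (ii) for $d\ge3$.} We restrict the field to a suitably tilted plane. Write the sites as $(x,v)\in\Z^2\times\Z^{d-2}$. For a $(d-2)\times2$ matrix $H$ with entries in $[0,1]$, define
$$
F_x=\{x\}\times\big(\lfloor Hx\rfloor+\{-1,0,1\}^{d-2}\big),\qquad
\xi'_x=\min\Big\{1,\sum_{t\in F_x}\xi_t\Big\},\qquad x\in\Z^2 .
$$
The sets $F_x$ are disjoint and connected. If $x$ and $y$ are neighbours, then $|\lfloor Hx\rfloor-\lfloor Hy\rfloor|\le1$, so $F_x\cup F_y$ is connected. Hence an infinite cluster of $\{\xi'<1\}$ in $\Z^2$ produces an infinite cluster of $\{\xi<1\}$.

Clearly $\E\xi'_x\le3^{d-2}\delta$. Moreover, $\xi'_x$ is a nondecreasing function of $\xi_{F_x}$ which is $1$--Lipschitz in each coordinate. So $\xi'$ satisfies $(D_{c_H})$ with
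$$
c_H(x)=3^{d-2}\sum_{v:\,|v-Hx|\le3}c\big((x,v)\big),\qquad x\ne0 .
$$

Now let the entries of $H$ be independent and uniform on $[0,1]$. For $x\ne0$, the coordinates of $Hx$ are independent, have densities at most $1/|x|$, and are bounded by $2|x|$. Put $t=(x,v)$. Then $P(|v-Hx|\le3)\le(6/|x|)^{d-2}$, and this probability vanishes unless $|t|\le5|x|$. Consequently,
$$
\E\sum_{x\ne0}\log^\beta(2+|x|)\,c_H(x)\le90^{d-2}\sum_{t\ne0}w^-_\beta(t)c(t)\le90^{d-2}M .
$$
Fix a matrix $H$ for which the sum under the expectation is at most $90^{d-2}M$, and apply the planar case to $\xi'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Represent $X_t$ as the symmetrically summed series $\sum yf_t(s)$ over the points $(s,y)$ of a Poisson process with intensity $C_\alpha\,m(ds)\,|y|^{-1-\alpha}dy$. Let $\xi=\xi^\pm$ be as in \eqref{eq:ramp}. Adding a point $(s,y)$ changes $\xi_x$ by at most $b_x(s,y)=\min\{1,|yf_x(s)|\}$.

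By scaling, $\int b_x^2\,|y|^{-1-\alpha}dy=C|f_x(s)|^\alpha$. The Cauchy--Schwarz inequality gives
$$
\int b_xb_{x'}\,|y|^{-1-\alpha}dy\le C|f_x(s)f_{x'}(s)|^{\alpha/2}.
$$
Hence (P2) implies $(D_c)$ with $c=C\rho$, for every $u$. We conclude as in Corollary \ref{cor:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
All three examples have a common form. For $k\ge1$, let $N^{(k)}=\{N_t^{(k)}\}$ be a stationary field with values in $\N\cup\{0\}$ which is a nondecreasing function of a Poisson process $\Pi_k$. The $\Pi_k$ are independent, and the sum $N_t=\sum_kN^{(k)}_t$ will be square integrable. Put
$$
Y_t=\max\{k:N_t^{(k)}>0\},\qquad\max\emptyset=0 .
$$
By (P1), the fields $Y$ and $-Y$ are associated.

A nonconstant level indicator of $Y_t$ has the form $\ind\big(\sum_{k\ge j}N_t^{(k)}\ge1\big)$. Subtracting it from $N_t$ leaves a nondecreasing function of the $\Pi_k$. As in Lemma \ref{lem:newman}, it follows that for $X=\pm Y$ and all $u,v$,
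\begin{equation}\label{eq:dom}
0\le\cov_X(t,u,v)\le\sum_k\cov\big(N_0^{(k)},N_t^{(k)}\big).
\end{equation}
Throughout this proof, $r$ stands for $2^k$.

\smallskip
\emph{Random networks.} Let $\Pi_k$ have intensity $\kappa_kr^{-d}$ on $\R^d$, where $\sup_k\kappa_k<\infty$. Join any two points of $\Pi_k$ with $|x-y|\le r$ by a segment. Let $h_t(x,y)$ be the indicator that $|x-y|\le r$ and that the segment $[x,y]$ meets $t+[-1,1]^d$. Let $N_t^{(k)}$ be the number of unordered pairs with $h_t(x,y)=1$, and put $g_t(x)=\int h_t(x,y)\,dy$. The Mecke formula gives
\begin{equation}\label{eq:U}
\cov\big(N_0^{(k)},N_t^{(k)}\big)=\tfrac12\kappa_k^2r^{-2d}\iint h_0h_t+\kappa_k^3r^{-3d}\int g_0g_t .
\end{equation}

We use two volume bounds. First, for fixed $v\in[-r,r]^d$, the set $\{x:h_t(x,x+v)=1\}$ has volume at most $Cr$. Second, let $V(z)$ be the set of $v\in[-r,r]^d$ which have a real multiple in $z+[-2,2]^d$. For large $|z|$ it lies in a double cone of angle $O(1/|z|)$, so its volume is at most $Cr^d(1+|z|)^{1-d}$ for all $z$.

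If $h_t(x,x+v)=1$, then $v\in V(t-x)$. If also $h_0(x,x+v)=1$, then $v\in V(t)$. Therefore
\begin{gather*}
\int g_t\le Cr^{d+1},\qquad g_t(x)\le Cr^d(1+|t-x|)^{1-d},\\
\iint h_0h_t\le Cr^{d+1}(1+|t|)^{1-d}.
\end{gather*}
For every $x$, one of $|x|$ and $|t-x|$ is at least $|t|/2$. Hence $\int g_0g_t\le Cr^{2d+1}(1+|t|)^{1-d}$. Both terms in \eqref{eq:U} vanish for $|t|>3r$. We obtain $\E N_t^{(k)}\le C\kappa_k^2r^{1-d}$ and
\begin{equation}\label{eq:net}
\cov\big(N_0^{(k)},N_t^{(k)}\big)\le C\kappa_k^2\,r^{1-d}(1+|t|)^{1-d}\,\ind(|t|\le3r).
\end{equation}
In particular, $N_t$ is square integrable. We take $X=Y$.

\smallskip
\emph{Part (i).} Let $\kappa_k=\kappa$ for $k$ in an infinite set $\mathcal S\subset\N$, and $\kappa_k=0$ otherwise. Summing \eqref{eq:net} over $k$ gives the bound $C|t|^{2-2d}$ in \eqref{eq:dom}. With the weight $w$, the contribution of scale $k$ to the sum over $t$ is at most
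$$
Cr^{1-d}\sum_{n\le3r}\frac{n^{d-2}}{\psi(n)},
$$
which tends to $0$ as $k\to\infty$. So $X$ is $w$--s.r.d. if $\mathcal S$ is sparse enough.

Now tile $\R^d$ by cubes of side $r/2$. For $k\in\mathcal S$, these cubes contain a point of $\Pi_k$ independently, each with probability $1-\exp(-2^{-d}\kappa)$. Choose $\kappa$ so that this exceeds the critical probability of Bernoulli site percolation on $\Z^d$. Points in cubes with a common face are joined by a segment. So the union of the segments a.s. has an unbounded component.

The lattice sites within $|\cdot|$--distance $1$ of a curve form a connected set. Hence $\{X\ge k\}$ a.s. has an infinite cluster for every $k\in\mathcal S$, and the same is true of every $A_u$.

\smallskip
\emph{Part (iii).} Let $\kappa_k=r^{d-1-a/2}\le1$. Summing \eqref{eq:net} over $k$ gives the bound $C|t|^{-a}$.

For $R\ge4$, choose $k$ with $2R\le r<4R$. The probability that $\Pi_k$ has a point in each of the cubes $[0,R/4]^d$ and $[3R/2,2R]^d$ is at least $C^{-1}\kappa_k^2\ge C^{-1}R^{2d-2-a}$. Two such points are joined by a segment. The integer parts of the points of this segment form a $*$--connected subset of $[0,2R]^d$ of diameter at least $R$, on which $X\ge k$. Thus $\mathcal B_R$ occurs, provided that $R$ is large enough to make $k>u$.

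\smallskip
\emph{Part (ii).} Here we use random spheres. For $k$ in an infinite set $\mathcal S$, let $\Pi_k$ be a Poisson process of pairs $(x,\varrho)\in\R^d\times[r,2r]$ with intensity $r^{-d-1}dx\,d\varrho$. For other $k$, let it be empty. Let $N_t^{(k)}$ count the pairs with $\big|\|t-x\|-\varrho\big|\le1$. Then $N_t^{(k)}$ is Poisson with mean at most $C/r$, so $N_t$ is square integrable. We take $X=-Y$.

The covariance of $N_0^{(k)}$ and $N_t^{(k)}$ is the intensity measure of the set of pairs counted by both. For such a pair, $\|x\|$ and $\|x-t\|$ are at most $3r$ and differ by at most $2$. Hence
$$
\big|2\langle x,t\rangle-\|t\|^2\big|\le12r .
$$
For $t\ne0$, this confines $x$ to the intersection of a ball of radius $3r$ and a slab of width $12r/\|t\|$. Given $x$, the radius $\varrho$ lies in an interval of length $2$. Therefore
$$
\cov\big(N_0^{(k)},N_t^{(k)}\big)\le\frac{C}{r|t|}\,\ind(|t|\le6r).
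$$
Summing over $k$ gives the bound $C|t|^{-2}$ in \eqref{eq:dom}. With the weight $w$, scale $k$ contributes at most $Cr^{-1}\sum_{n\le6r}1/\psi(n)$, which tends to $0$. So $X$ is $w$--s.r.d. if $\mathcal S$ is sparse enough.

Fix a site $t$. The events that $\Pi_k$ contains a pair with $\|t-x\|<r$, for $k\in\mathcal S$, are independent and have the same positive probability. So a.s. infinitely many of them occur. For each such $k$, every infinite self--avoiding nearest--neighbour path from $t$ visits a site within distance $1$ of the corresponding sphere. At that site $X\le-k$. Since $k$ can be arbitrarily large, $t$ does not belong to an infinite cluster of any $A_u$.
\end{proof}

\end{document}
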